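\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\area}{\operatorname{area}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

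\title{Ergodic averages for multiplicative actions of the Gaussian integers -- a short elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the ergodic theorem of Donoso, Le, Moreira and Sun for finitely generated multiplicative actions of the Gaussian integers. We multiply the averaging region by a non-zero complex number $z$ and show that the limiting average is a continuous function of $z$ with finitely many values. It is therefore constant, and the theorem follows from Bessel's inequality. The argument needs neither a matching of primes with products of two primes nor the prime number theorems of Landau and Hecke.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Mean values over the Gaussian integers}

Let $\Omega(n)$ count the prime factors of $n\in\N$ with multiplicity. The Liouville function $(-1)^{\Omega(n)}$ is \emph{completely multiplicative}, meaning that it takes products to products, and one form of the prime number theorem says that its mean value is $0$. Wirsing \cite{Wirsing} showed that every bounded real-valued multiplicative function on $\N$ has a mean value, and Hal\'asz \cite{Halasz} described what happens for complex values.

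Donoso, Le, Moreira and Sun \cite{DLMS} obtained a theorem of this kind for the ring $\G=\Z[\ii]$. Write $\G^*=\G\setminus\{0\}$ and $\NN(n)=|n|^2$. Let $\P$ be the set of Gaussian primes and $\P_1$ the set of those with argument in $[0,\pi/2)$, and let $\E_{n\in A}$ denote the average over a finite set $A$. Following \cite{DLMS}, a \emph{dilated F{\o}lner sequence} is a sequence
\[
\Phi_N=\G^*\cap k_NU,
\]
where the positive reals $k_N$ tend to infinity and $U\subset\C$ has positive area and is Jordan measurable (that is, bounded with boundary of measure zero).

\begin{Maintheorem}[{\cite[Theorem C]{DLMS}}]\label{thm:wirsing}
Suppose that $f\colon\G^*\to\C$ is bounded and completely multiplicative, that $f(\ii)=1$, and that $f(\P)$ lies on finitely many rays from the origin. Then, along any dilated F{\o}lner sequence,
\[
\lim_{N\to\infty}\E_{n\in\Phi_N}f(n)=P(f):=\prod_{p\in\P_1}\frac{\NN(p)-1}{\NN(p)-f(p)}.
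\]
\end{Maintheorem}

Taking $f=g\circ\NN$ and $U=(0,1]+\ii(0,1]$, one finds the limit of $\E_{1\leq m,n\leq N}g(m^2+n^2)$ for every bounded completely multiplicative $g\colon\N\to\R$. This is \cite[Theorem A]{DLMS}, which settled a case of a question of Frantzikinakis and Host \cite{FH}.

\subsection{Ergodic averages along \texorpdfstring{$\Omega$}{Omega}}

A continuous self-map $T$ of a compact metric space $X$ is \emph{uniquely ergodic} if it preserves exactly one Borel probability measure. Bergelson and Richter \cite{BR} generalized the prime number theorem by proving that, for such a map, every sequence $(T^{\Omega(n)}x)_{n\in\N}$ equidistributes for that measure. The same is true along sums of two squares.

\begin{Maintheorem}[{\cite[Theorem D]{DLMS}}]\label{thm:omega}
If $T\colon X\to X$ is uniquely ergodic with invariant measure $\mu$, then
\[
\lim_{N\to\infty}\E_{1\leq m,n\leq N}F\big(T^{\Omega(m^2+n^2)}x\big)=\int_XF\dd\mu
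\qquad\text{for all }x\in X,\ F\in C(X).
\]
\end{Maintheorem}

\subsection{The main theorem}

Both results come from the main theorem of \cite{DLMS}, and our purpose is to give a simpler proof of that theorem. Call a set $E\subset\P$ \emph{convergent} or \emph{divergent} according to the behavior of the series $\sum_{p\in E}1/\NN(p)$.

\begin{Maintheorem}[{\cite[Theorem E]{DLMS}}]\label{thm:main}
Let $\tau$ be a homomorphism from $(\G^*,\times)$ to the semigroup of continuous self-maps of a compact metric space $X$, with $\tau(\P)$ finite. Let $T_1,\dots,T_k$ be all the maps $T$ for which $\{p\in\P:\tau(p)=T\}$ is divergent, and assume that they have exactly one common invariant Borel probability measure $\mu$. Then, along any dilated F{\o}lner sequence,
\[
\lim_{N\to\infty}\E_{n\in\Phi_N}F(\tau(n)x)=\int_XF\dd\mu
\qquad\text{for all }x\in X,\ F\in C(X).
\]
\end{Maintheorem}

The proof in \cite{DLMS} builds on \cite{BR}. It shows that every limit measure $\nu$ satisfies $T_j\nu=T_j^2\nu$ by matching products of two primes injectively with nearby primes. The matchings are constructed from the theorems of Landau and Hecke, using a coloring of $\G^*$, a greedy selection of sparse divergent sets and a chain of intermediate matchings. A further step then removes one factor of $T_j$.

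We know of no other proof of Theorem~\ref{thm:main}. C\'espedes and Donoso \cite{CD} treat the actions $T^{\Omega}$ on the ideals of any number field, ordered by norm, using the Sath\'e--Selberg theorem. Burgin and Giannitsi \cite{BG} compare the averages in Theorem~\ref{thm:main} over shrinking sectors with those over disks, using prime counts in narrow sectors and a Hal\'asz theorem of Ku\'s \cite{Kus}. For the convergence over disks they appeal to \cite{DLMS}.

Our proof compares averaging regions rather than transformations. Let $\nu_z$ be the limit measure obtained when $U$ is replaced by $zU$. Bessel's inequality gives $\nu_z\approx\tau(p)\nu_{z/p}$ for all primes $p$ outside a convergent set. If $p$ is close to $tz$, then $\nu_z\approx\tau(p)\nu_{1/t}$, and for fixed $t$ the right side has only finitely many possible values. By choosing one $t$ that serves many $z$, we find that $z\mapsto\nu_z$ has finite range. It is also continuous on the connected set $\C\setminus\{0\}$, so it is a constant $\nu$. The first approximation now reads $\nu=T_j\nu$.

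This finite-range argument is what is new here, and the tools it uses are known. Lemma~\ref{lem:bessel} is a limiting form of the dual Tur\'an--Kubilius inequality \cite[Lemma 4.7]{Elliott}, versions of which drive \cite{BR,DLMS} and the proofs of the prime number theorem by McNamara \cite{McNamara} and Richter \cite{Richter}. The plan of using such an inequality to show first that mean values vary slowly with the scale is due to Hildebrand \cite{H1,H2}. Passing to a limit along a sequence of scales is a device also found in Tao's proof of the prime number theorem \cite{Tao}. The continuity in $z$ was observed in \cite[Section 2.3]{DLMS}, and the chain of matchings in that paper can be seen as a discrete use of connectedness. A Fourier-analytic relative of our pigeonhole step, that finitely many phases cannot follow an angular character, appears in \cite{BG}. Finally, we need two elementary estimates for primes, which we prove by the methods of Euler and Selberg \cite{Selberg}.

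\subsection{Outline of the article}

Section~\ref{sec:background} states the two estimates and defines the limiting averages. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the estimates in Appendix~\ref{sec:appendix}. These three parts form a complete proof that uses none of the works cited above. In Section~\ref{sec:applications} we recall how Theorems~\ref{thm:wirsing} and~\ref{thm:omega} follow, and Section~\ref{sec:questions} discusses two remaining problems.

\section{Background}\label{sec:background}

\subsection{Notation}

We put $\C^*=\C\setminus\{0\}$ and write $\mathrm{d}^2t$ for the area element on $\C$. The constants in $O(\cdot)$, $\ll$ and $\gg$ are absolute unless we say otherwise. For a function $a$ on $\G^*$ and $d\in\G^*$, the \emph{dilate} $D_da$ is the function $n\mapsto a(dn)$. For $p\in\P$ we define a function on $\G$ by
\[
e_p:=1-\NN(p)1_{p\G}.
\]

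\subsection{Two estimates for Gaussian primes}

Apart from unique factorization, the following lemma is all that we need to know about $\P$. It is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:primes}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $R\geq3$ we have $\sum_{p\in\P,\,|p|\leq R}1/\NN(p)\geq\log\log R-O(1)$.
\item Every disk of radius $r\geq2$ contains $O(r^2/\log r)$ Gaussian primes.
\end{enumerate}
\end{lemma}

\subsection{Limits along dilated F{\o}lner sequences}

From here to the end of Section~\ref{sec:proof}, fix a dilated F{\o}lner sequence $\Phi_N=\G^*\cap k_NU$ and a non-principal ultrafilter $\omega$ on $\N$. The ultrafilter only serves to choose limit points of all bounded sequences at once. Recall that a bounded sequence converges if it has the same limit along every such $\omega$.

For any Jordan measurable $V\subset\C$, the convergence of Riemann sums gives
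\begin{equation}\label{eq:count}
|\G^*\cap k_NV|/k_N^2\longrightarrow\area(V).
\end{equation}
For $z\in\C^*$ and bounded $a\colon\G^*\to\R$, set
\[
\Phi_N(z):=\G^*\cap k_NzU\qquad\text{and}\qquad M_z(a):=\lim_{N\to\omega}\E_{n\in\Phi_N(z)}a(n).
\]
By \eqref{eq:count}, $\Phi_N(z)$ is non-empty for large $N$. Thus $M_z$ is a positive linear functional with $M_z(1)=1$.

\begin{lemma}\label{lem:means}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all $z\in\C^*$, $d\in\G^*$ and bounded $a$, we have $M_z(a1_{d\G})=M_{z/d}(D_da)/\NN(d)$.
\item For every $\eta>0$ there is $\epsilon\in(0,1)$ such that $|M_{uz}(a)-M_z(a)|\leq\eta$ whenever $|u-1|<\epsilon$, $z\in\C^*$ and $\|a\|_\infty\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The multiples of $d$ in $\Phi_N(z)$ form the set $d\,\Phi_N(z/d)$, and $|\Phi_N(z/d)|/|\Phi_N(z)|\to1/\NN(d)$ by \eqref{eq:count}.

(ii) The averages of $a$ over two non-empty finite sets $A$ and $B$ differ by at most $2|A\triangle B|/|A|$. Hence, by \eqref{eq:count},
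\[
|M_{uz}(a)-M_z(a)|\leq2\area(U\triangle uU)/\area(U).
\]
As $u\to1$ we have $1_{uU}\to1_U$ at every point off the boundary of $U$, so the right side tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Theorem~\ref{thm:main} follows at once from the next two statements.

\begin{lemma}\label{lem:bessel}
For every bounded $a\colon\G^*\to\R$ and every $z\in\C^*$,
\[
\sum_{p\in\P}\frac{|M_z(a)-M_{z/p}(D_pa)|^2}{\NN(p)}<\infty.
\]
\end{lemma}

\begin{theorem}\label{thm:constant}
If $a\colon\G^*\to\R$ is bounded and the set of functions $\{D_pa:p\in\P\}$ is finite, then $M_z(a)$ does not depend on $z\in\C^*$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:bessel} and Theorem~\ref{thm:constant}]
Fix $x\in X$. For real-valued $F\in C(X)$ put $a_F(n)=F(\tau(n)x)$. Since $D_pa_F=a_{F\circ\tau(p)}$ and $\tau(\P)$ is finite, Theorem~\ref{thm:constant} applies to $a_F$. By the Riesz representation theorem there is therefore a single Borel probability measure $\nu$ on $X$ such that $M_z(a_F)=\int F\dd\nu$ for all $F$ and all $z$. Keeping only the primes with $\tau(p)=T_j$ in Lemma~\ref{lem:bessel}, we get
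\[
\left|\int_XF\dd\nu-\int_XF\circ T_j\dd\nu\right|^2\sum_{p\in\P:\ \tau(p)=T_j}\frac1{\NN(p)}<\infty.
\]
The series diverges, so the two integrals are equal. Thus $\nu$ is invariant under every $T_j$, and so $\nu=\mu$. Taking $z=1$, we see that $\E_{n\in\Phi_N}F(\tau(n)x)$ tends to $\int F\dd\mu$ along $\omega$. As $\omega$ was arbitrary, the sequence converges to this value. For complex $F$, take real and imaginary parts.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bessel}}

Equip the bounded real functions on $\G^*$ with the positive semidefinite form $\langle a,b\rangle=M_z(ab)$. By Lemma~\ref{lem:means}(i) we have $M_z(1_{d\G})=1/\NN(d)$. If the primes $p$ and $q$ are not associates, then $1_{p\G}1_{q\G}=1_{pq\G}$. Expanding the products and using Lemma~\ref{lem:means}(i) once more, we find
\[
\langle e_p,e_q\rangle=0,\qquad
\langle e_p,e_p\rangle=\NN(p)-1,\qquad
\langle a,e_p\rangle=M_z(a)-M_{z/p}(D_pa).
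\]
So $(e_p)$ is an orthogonal family as $p$ runs over any one of the four sets $\ii^j\P_1$ that partition $\P$. By Bessel's inequality, each of these sets contributes at most $\langle a,a\rangle$ to the sum.\qed

\subsection{Proof of Theorem~\ref{thm:constant}}

We need to place primes near several prescribed points at once, up to a common factor $t$. The next lemma does this, and is proved in Section~\ref{sec:disks}. It is important that $c$ does not depend on the size of the disks.

\begin{lemma}\label{lem:disks}
There is an absolute constant $c>0$ with the following property. Let $E\subset\P$ be convergent and let $V_1,\dots,V_K$ be open disks whose closures avoid $0$. Then there is $t\in\C^*$ such that $tV_j$ meets $\P\setminus E$ for at least $cK$ indices $j$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume $\|a\|_\infty\leq1$. Let $\ell$ be the number of distinct functions $D_pa$. The function $z\mapsto M_z(a)$ is continuous by Lemma~\ref{lem:means}(ii), and $\C^*$ is connected. It is therefore enough to show that this function takes at most $\ell/c$ values.

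Suppose that $M_{z_1}(a),\dots,M_{z_K}(a)$ are distinct, and choose $\eta>0$ so that any two of them differ by more than $4\eta$. By Lemma~\ref{lem:bessel}, the set
\[
E:=\big\{p\in\P:\ |M_{z_j}(a)-M_{z_j/p}(D_pa)|>\eta\text{ for some }j\big\}
\]
is convergent. Take $\epsilon$ from Lemma~\ref{lem:means}(ii), put $V_j=\{uz_j:|u-1|<\epsilon\}$, and take $t$ from Lemma~\ref{lem:disks}.

For at least $cK$ indices $j$ there is a prime $p\notin E$ of the form $p=tuz_j$ with $|u-1|<\epsilon$. Then $1/t=u\cdot z_j/p$, and so
\[
|M_{z_j}(a)-M_{1/t}(D_pa)|
\leq|M_{z_j}(a)-M_{z_j/p}(D_pa)|+|M_{z_j/p}(D_pa)-M_{1/t}(D_pa)|\leq2\eta.
\]
As $p$ runs over $\P$ there are at most $\ell$ numbers $M_{1/t}(D_pa)$, and each of them lies within $2\eta$ of at most one $M_{z_j}(a)$. Hence $cK\leq\ell$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:disks}}\label{sec:disks}

We average over $t$. Let $\rho_j(t)=|tV_j\cap(\P\setminus E)|$, and let $s$ be the maximum over $t\in\C^*$ of the number of $j$ with $\rho_j(t)\neq0$. By Lemma~\ref{lem:primes}(ii) there are an absolute constant $C$ and a number $R_0\geq3$, depending on the disks, such that
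\[
\rho_j(t)\leq C\area(V_j)\frac{|t|^2}{\log|t|}\qquad\text{for all $j$ and all }|t|\geq R_0.
\]
Therefore, for $R>R_0$,
\[
I(R):=\int_{R_0<|t|<R}\ \sum_{j=1}^K\frac{\rho_j(t)}{\area(V_j)}\,\frac{\mathrm{d}^2t}{|t|^4}
\leq Cs\int_{R_0<|t|<R}\frac{\mathrm{d}^2t}{|t|^2\log|t|}
\leq2\pi Cs\log\log R.
\]
For a lower bound, write $\rho_j(t)=\sum_{p\in\P\setminus E}1_{V_j}(p/t)$. The substitution $v=p/t$ has Jacobian $\NN(p)/|t|^4$, so
\[
\int_{\C^*}1_{V_j}(p/t)\,\frac{\mathrm{d}^2t}{|t|^4}=\frac{\area(V_j)}{\NN(p)}.
\]
Choose $B$ so that every $V_j$ lies in $\{1/B<|v|<B\}$. If $BR_0\leq|p|\leq R/B$, then the last integrand vanishes outside $R_0<|t|<R$. By Lemma~\ref{lem:primes}(i) and the convergence of $E$, for large $R$ we obtain
\[
I(R)\geq K\sum_{\substack{p\in\P\setminus E\\ BR_0\leq|p|\leq R/B}}\frac1{\NN(p)}\geq K(\log\log R-C'),
\]
with $C'$ independent of $R$. Letting $R\to\infty$ gives $s\geq K/(2\pi C)$.\qed

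\begin{remark}
A reader who grants Hecke's theorem \cite{Hecke}, as is done in \cite{DLMS}, can replace this subsection and the appendix by the following lines. That theorem says that the number of $p\in\P$ with $\NN(p)\leq y$ and argument in a fixed arc of length $\theta$ is asymptotic to $(2\theta/\pi)\,y/\log y$. Each $V_j$ contains an annular sector, so there is $\delta>0$ with $\sum_{p\in\P\cap2^rV_j}1/\NN(p)\geq\delta/r$ for all $j$ and all large $r\in\N$. On the other hand, the numbers $\sum_j\sum_{p\in E\cap2^rV_j}1/\NN(p)$ are summable in $r$, since each prime lies in boundedly many of the disks $2^rV_j$. They are thus less than $\delta/r$ infinitely often, and Lemma~\ref{lem:disks} holds with $c=1$ and a suitable $t=2^r$.
\end{remark}

\section{Applications}\label{sec:applications}

The deductions below follow \cite[Section 4]{DLMS}, with the comparison step written as a standard Dirichlet convolution. We include them to show that Theorems~\ref{thm:wirsing} and~\ref{thm:omega} need no prime number theorem either.

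\subsection{Proof of Theorem~\ref{thm:wirsing}}

Here $f$ and $g$ denote bounded completely multiplicative functions on $\G^*$ that equal $1$ at $\ii$. Such functions are bounded by $1$. Call $f$ \emph{regular} if its averages tend to $P(f)$ along every dilated F{\o}lner sequence.

\begin{lemma}\label{lem:compare}
If $g$ is regular and $\sum_{p\in\P}|f(p)-g(p)|/\NN(p)<\infty$, then $f$ is regular.
\end{lemma}

\begin{proof}
Let $d$ run over $\G^*$ modulo units. We have $f(n)=\sum_{d\mid n}h(d)g(n/d)$, where $h$ is the multiplicative function with $h(p^j)=f(p)^{j-1}(f(p)-g(p))$ for $j\geq1$. Hence
\[
\E_{n\in\Phi_N}f(n)=\sum_d\frac{h(d)}{|\Phi_N|}\sum_{n\in\Phi_N(1/d)}g(n).
\]
The $d$-th term tends to $P(g)h(d)/\NN(d)$. For large $N$ it is $O_U(|h(d)|/\NN(d))$ uniformly in $d$, since a disk of any radius $r$ about $0$ contains $O(r^2)$ points of $\G^*$. The hypothesis gives $\sum_d|h(d)|/\NN(d)<\infty$. By dominated convergence the averages of $f$ tend to
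\[
P(g)\sum_d\frac{h(d)}{\NN(d)}=P(g)\prod_{p\in\P_1}\frac{\NN(p)-g(p)}{\NN(p)-f(p)}=P(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wirsing}]
If $\sum_p|1-f(p)|/\NN(p)$ converges, apply Lemma~\ref{lem:compare} with $g=1$. Assume that it diverges. On finitely many radii of the unit disk, $|1-w|$ is at most a constant times $1-\operatorname{Re}w$. Therefore
\[
|P(f)|\leq\prod_{p\in\P_1}\Big(1+\frac{1-\operatorname{Re}f(p)}{\NN(p)-1}\Big)^{-1}=0.
\]

Suppose first that $\sum_p(1-|f(p)|)/\NN(p)=\infty$. Let $g_y(p)=|f(p)|$ if $\NN(p)\leq y$, and $g_y(p)=1$ otherwise. Then $|f|\leq g_y$, the function $g_y$ is regular by Lemma~\ref{lem:compare}, and $P(g_y)\to0$ as $y\to\infty$. So the averages of $f$ tend to $0$.

Otherwise write $f(p)=|f(p)|u(p)$, with $u(p)=1$ when $f(p)=0$, so that $u$ takes finitely many values. Let $g(p)=u(p)$ if this value of $u$ is taken on a divergent set, and $g(p)=1$ if not. Then $\sum_p|f(p)-g(p)|/\NN(p)<\infty$, so $\sum_p|1-g(p)|/\NN(p)=\infty$ and $P(g)=0$ as above. The closed subgroup $X$ of the unit circle generated by $g(\P)$ is non-trivial. Let $\tau(n)$ act on $X$ as multiplication by $g(n)$. Every $\tau(p)$ other than the identity is among the $T_j$, so Haar measure is their only common invariant probability measure. Theorem~\ref{thm:main} with $x=1$ and $F(w)=w$ shows that the averages of $g$ tend to $0$. Thus $g$ is regular, and by Lemma~\ref{lem:compare} so is $f$.
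\end{proof}

\subsection{Proof of Theorem~\ref{thm:omega}}

Let $\tau(n)=T^{\Omega(\NN(n))}$. For $p\in\P$ we have $\tau(p)=T$, unless $p$ is an associate of a rational prime, in which case $\tau(p)=T^2$. The exceptional primes form a convergent set because $\sum_{q\geq1}q^{-2}<\infty$. Now apply Theorem~\ref{thm:main} with $U=(0,1]+\ii(0,1]$ and $k_N=N$.\qed

\section{Open questions}\label{sec:questions}

C\'espedes and Donoso \cite{CD} ask for a version of Theorem~\ref{thm:main} over other number fields $\mathbb{K}$, which we have not pursued. There $\C^*$ would be replaced by $(\mathbb{K}\otimes\R)^\times$, which is connected only when $\mathbb{K}$ has no real embedding.

A second problem concerns rates. Our proof of Theorem~\ref{thm:constant} gives none, whereas the comparison of sectors with disks in \cite{BG} saves a power of the logarithm by analytic means.

\begin{question}
When $U$ is a square or a disk, can the argument of Section~\ref{sec:proof} be refined to show that the averages of $a$ over $\Phi_N(z)$ and $\Phi_N$ differ by at most a negative power of $\log k_N$, for fixed $z$ and $a$ as in Theorem~\ref{thm:constant}?
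\end{question}

\appendix

\section{Proof of Lemma~\ref{lem:primes}}\label{sec:appendix}

For $y\geq2$, let $S$ be the set of products $d$ of distinct primes from $\P_1$ with $\NN(d)\leq y$, including $d=1$. Note that $|S|\ll y$. Products over $p\mid d$ are taken over $\P_1$. Put
\[
\varphi(d)=\prod_{p\mid d}(\NN(p)-1)\qquad\text{and}\qquad L=\sum_{d\in S}\frac1{\varphi(d)}.
\]
Expanding $1/(\NN(p)-1)=\sum_{j\geq1}\NN(p)^{-j}$ shows that $4/\varphi(d)$ is the sum of $1/\NN(n)$ over all $n\in\G^*$ with the same prime divisors as $d$. Hence
\begin{equation}\label{eq:L}
L\geq\frac14\sum_{0<\NN(n)\leq y}\frac1{\NN(n)}\gg\log y.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Since $1/(\NN(p)-1)\leq2/\NN(p)$ and each prime has four associates,
\[
L\leq\prod_{p\in\P_1,\ \NN(p)\leq y}\Big(1+\frac1{\NN(p)-1}\Big)\leq\exp\Big(\sum_{p\in\P,\ \NN(p)\leq y}\frac1{\NN(p)}\Big).
\]
Take $y=R^2$ and use \eqref{eq:L}.
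\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
This is Selberg's sieve, written in terms of the functions $e_p$. It suffices to show that an $h\times h$ block $Q$ of lattice points, with $h\geq16$, contains $O(h^2/\log h)$ primes. Take $y=h^{1/4}$, and for $d\in S$ let
\[
w_d=\prod_{p\mid d}\frac{e_p}{\NN(p)-1},\qquad\text{so that }|w_d|\leq1.
\]
Let $d,d'\in S$ and $q=\NN(dd')\leq y^2$. Any $q\times q$ block is a complete residue system modulo $q$, and $dd'$ divides $q$. By the Chinese remainder theorem, the functions $e_p$ with $p\in\P_1$ dividing $dd'$ are independent on such a block, with mean $0$ and mean square $\NN(p)-1$. So the average of $w_dw_{d'}$ over the block is $1/\varphi(d)$ if $d=d'$, and $0$ otherwise. Disjoint $q\times q$ blocks inside $Q$ cover all but at most $2hy^2$ of its points. Summing over the $O(y^2)$ pairs $d,d'$, we get
\[
\sum_{n\in Q}\Big(\sum_{d\in S}w_d(n)\Big)^2=h^2L+O(hy^4)\ll h^2L.
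\]
If $n$ is a prime with $\NN(n)>y$, then $w_d(n)=1/\varphi(d)$ for all $d\in S$, so $n$ contributes $L^2$ to the left side. There are $O(y)$ other primes. By \eqref{eq:L},
\[
|\P\cap Q|\ll y+h^2/L\ll h^2/\log h.\qedhere
\]
\end{proof}

\end{document}
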